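\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[all]{xy}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{notn}[thm]{Notation}

\newcommand{\susp}{\Sigma^{\infty}_{+}}
\newcommand{\sm}{\wedge}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bF}{\mathbb F}
\newcommand{\bS}{\mathbb S}
\newcommand{\cL}{\mathcal L}
\newcommand{\pc}{^{\wedge}_{p}}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\coTHH}{coTHH}
\DeclareMathOperator{\Cobar}{Cobar}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\map}{Map}
\DeclareMathOperator{\Thick}{Thick}
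\DeclareMathOperator{\im}{im}
\DeclareMathOperator*{\colim}{colim}

\keywords{Topological coHochschild homology, free loop spaces, completion}
\subjclass[2020]{Primary: 19D55, 55P35; Secondary: 16T15, 55P60, 55T20}

\begin{document}
\title{Completion properties of topological coHochschild homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a simply connected space $X$, the topological coHochschild homology (coTHH) of $\susp X$ is the suspension spectrum of the free loop space $\cL X$. We determine what happens for an arbitrary fundamental group. For every connected $X$, we identify $\coTHH(\susp X)$ with the continuous THH of the derived completion of $\susp\Omega X$ at its augmentation ideal. We prove that it is a suspension spectrum if and only if $H_1(X;\bZ)=0$, and that the natural map from $\susp\cL X$ is a $p$-adic equivalence if and only if $\pi_1X$ is a finite $p$-group. We express it in terms of free loop spaces $p$-adically whenever $H_1(X;\bF_p)$ is finite, and integrally whenever $H_1(X;\bZ)$ is finite. Finally, we show that ``agreement'' with THH of finitely built comodules holds if and only if $H_1(X;\bZ)$ is a divisible torsion group. No finite type hypotheses are imposed.
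\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Topological Hochschild homology sends the spherical group ring $\susp\Omega X$ of a connected space to $\susp\cL X$, the suspension spectrum of its free loop space. In \cite{HS} Hess and Shipley introduced a dual invariant of coalgebra spectra, \emph{topological coHochschild homology}, and proved that
$$\coTHH(\susp X)\simeq\susp\cL X$$
when $X$ is \emph{EMSS-good}, i.e., connected with $\pi_1X$ acting nilpotently on the homology of the fiber of the path fibration \cite[Theorem 3.7]{HS}. For simply connected spaces this equivalence goes back to Kuhn \cite{Kuhn} and Malkiewich \cite{Mal}. Hess and Shipley deduced ``agreement'' for simply connected $X$: the spectrum $\coTHH(\susp X)$ is THH of the category of comodules finitely built from the sphere. The later work on coTHH and free loop spaces in \cite{BGS}, \cite{BP}, and \cite{Zha} also assumes simple connectivity. In fact an EMSS-good space is necessarily simply connected (Remark \ref{rmk:emss}), so none of these results allows a nontrivial fundamental group.

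In this article we remove the hypothesis. For every connected space $X$, the partial totalizations $\Lambda_n$ of the cobar complex of $\susp X$ are ring spectra, which lift the quotients of $\bZ[\pi_1X]$ by the powers of its augmentation ideal. We show that
$$\coTHH(\susp X)\simeq\lim_n\THH(\Lambda_n)$$
(Theorem \ref{thm:completion}). Thus coTHH is always a completion of $\susp\cL X$. We also reduce the case of an arbitrary space to that of its components (Proposition \ref{prop:components}), which gives the extension to disconnected spaces anticipated in \cite{HS}.

We then find exactly when the completion can be dispensed with. The spectrum $\coTHH(\susp X)$ is a suspension spectrum if and only if $\pi_1X$ is perfect, in which case it is $\susp\cL(X^+)$. It is equivalent to $\susp\cL X$, by any map at all, only if $X$ is simply connected (Theorem \ref{thm:integral}). At a prime $p$, the natural comparison map is an equivalence if and only if $\pi_1X$ is a finite $p$-group. The free loop spaces of the Bousfield--Kan tower of $X$ compute the $p$-completion of coTHH if and only if $H_1(X;\bF_p)$ is finite, and so in particular for every finitely generated fundamental group (Theorem \ref{thm:padic}). When $H_1(X;\bZ)$ is finite, these descriptions assemble into an integral one (Corollary \ref{cor:fracture}).

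Agreement has a different range of validity. With comodules taken in the $\infty$-category of spectra, it holds if and only if $H_1(X;\bZ)$ is a divisible torsion group (Theorem \ref{thm:agreement}). In all other cases it fails rationally in degree two.

Several earlier results lie close to ours. That cobar constructions see the nilpotent completion of the fundamental group ring is familiar from Chen \cite{Chen} and Dwyer \cite{Dw2}; the corresponding completion of ring spectra was studied by Carlsson \cite{Car}. Ayala and Francis \cite{AF} showed that Koszul duality computes a Goodwillie completion of factorization homology, and over a field they gave a duality formula involving a limit over Artin algebras. Theorem \ref{thm:completion} is a statement of the same kind over the sphere. The sufficiency in Theorem \ref{thm:padic}(1) is essentially Dwyer's convergence theorem \cite{Dw1}. For spaces with mod $p$ homology of finite type, the other positive statements in that theorem are closely related to Shipley's exotic convergence results \cite{Shi}. Our main contributions are the necessary and sufficient conditions, the integral formulas, and the absence of finite type assumptions.

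\section{CoTHH of suspension spectra}\label{sec:results}

In this section we state our results and give some examples. The proofs occupy Sections \ref{sec:cobar} and \ref{sec:proofs}, and use facts about towers that are collected in Appendix \ref{app}.

\begin{notn}
We work in the $\infty$-categories of spaces and spectra, so all limits and smash products are derived. Ring spectra are associative ($E_1$), and discrete rings are regarded as ring spectra.
\begin{itemize}
\item A spectrum $E$ is \emph{$k$-connective} if $\pi_iE=0$ for $i<k$. We write $E/p=E\sm\bS/p$. A map is a \emph{$p$-adic equivalence} if it is an equivalence mod $p$, or equivalently after $p$-completion.
\item By \cite[Lemma 3.17]{HS}, the coHochschild complex of $\susp X$ is the cosimplicial spectrum $\susp\map(S^1_\bullet,X)=\susp X^{\bullet+1}$. We put
$$T(X)=\coTHH(\susp X)=\Tot\susp X^{\bullet+1},\qquad T_n(X)=\Tot_n\susp X^{\bullet+1}.$$
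Since $\Tot X^{\bullet+1}\simeq\cL X$, there is a natural map $\gamma_X\colon\susp\cL X\to T(X)$.
\item For $X$ pointed and connected, $A=\susp\Omega X$. The cobar complex of $\susp X$ is $\susp\map_*(S^1_\bullet,X)=\susp X^\bullet$, and we put
$$\Lambda=\Cobar(\susp X)=\Tot\susp X^\bullet,\qquad \Lambda_n=\Tot_n\susp X^\bullet.$$
We write $\Lambda(X)$ and $\Lambda_n(X)$ when $X$ varies.
\item For such $X$ we put $G=\pi_1X$ and $H=H_1(X;\bZ)$, and let $I$ be the augmentation ideal of $\bZ G$. Finally,
$$Q_n=\bZ G/\big(I^{n+1}+[\bZ G,\bZ G]\big),$$
where $[\bZ G,\bZ G]$ is the additive span of the elements $ab-ba$.
\end{itemize}
\end{notn}

We often use that $T$ is \emph{homology invariant}: it takes integral homology isomorphisms to equivalences and mod $p$ homology isomorphisms to $p$-adic equivalences. Indeed, this is true in each cosimplicial degree.

\begin{rmk}\label{rmk:emss}
In the path fibration, $G$ acts on $H_0(\Omega X;\bZ)=\bZ G$ by translation. If this action is nilpotent, then $I^n=0$ for some $n$. But $(g-1)^n\ne0$ for $g\neq1$, since the cyclic group generated by $g$ has a nontrivial complex character. The EMSS-good spaces of \cite[Definition 3.6]{HS} are therefore exactly the simply connected ones. Theorem \ref{thm:integral} shows that no weaker hypothesis on a connected space can give the conclusion of \cite[Theorem 3.7]{HS}, so an extension must change the formula.
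\end{rmk}

\subsection{The completion theorem}

The following description holds for every fundamental group.

\begin{thm}\label{thm:completion}
Let $X$ be a pointed connected space. The tower $\{\Lambda_n\}$ is naturally a tower of connective ring spectra under $A$, with $\pi_0\Lambda_n=\bZ G/I^{n+1}$. There is a natural pro-equivalence of towers
$$\{T_n(X)\}\longrightarrow\{\THH(\Lambda_n)\}$$
under $\susp\cL X\simeq\THH(A)$. Consequently
$$\coTHH(\susp X)\simeq\lim_n\THH(\Lambda_n),$$
and there is an exact sequence
\begin{equation}\label{eq:milnor}
0\to{\lim_n}^1\,\pi_1T_n(X)\to\pi_0\coTHH(\susp X)\to\lim_nQ_n\to0.
\end{equation}
\end{thm}

For $X=S^1$, for example, $\pi_0\gamma_X$ is the inclusion $\bZ[z^{\pm1}]\to\bZ[[t]]$ with $z=1+t$; see Lemma \ref{lem:circle}.

\subsection{CoTHH and free loop spaces}

We begin with the integral comparison. Let $X^+$ denote Quillen's plus construction.

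\begin{thm}\label{thm:integral}
For a connected space $X$, the following are equivalent.
\begin{enumerate}
\item $H_1(X;\bZ)=0$.
\item $\coTHH(\susp X)\simeq\susp\cL(X^+)$.
\item $\coTHH(\susp X)$ is equivalent to a suspension spectrum.
\item $\pi_0\coTHH(\susp X)$ is a free abelian group.
\end{enumerate}
Moreover, there exists an equivalence $\coTHH(\susp X)\simeq\susp\cL X$ if and only if $X$ is simply connected.
\end{thm}

\begin{cor}\label{cor:disconnected}
Let $X$ be any space. The map $\gamma_X$ is an equivalence if and only if every component of $X$ is simply connected. The spectrum $\coTHH(\susp X)$ is a suspension spectrum if and only if $H_1(X;\bZ)=0$.
\end{cor}

Free loop spaces describe much more after completion at a prime $p$. Let $\{R_sX\}_{s\geq0}$ be the Bousfield--Kan tower of $X$ for the ring $R=\bF_p$, with limit $X\pc$ \cite{BK}. A group $N$ is \emph{$p$-perfect} if $H_1(N;\bF_p)=0$.

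\begin{thm}\label{thm:padic}
Let $X$ be a connected space and $p$ a prime.
\begin{enumerate}
\item The map $\gamma_X$ is a $p$-adic equivalence if and only if $\pi_1X$ is a finite $p$-group.
\item The maps $\gamma_{R_sX}$ induce a natural map
$$\theta_X\colon\lim_s\,(\susp\cL R_sX)\pc\longrightarrow\coTHH(\susp X)\pc,$$
which is an equivalence if and only if $H_1(X;\bF_p)$ is finite.
\item If $\pi_1X$ has a $p$-perfect normal subgroup of finite $p$-power index, for instance if $\pi_1X$ is finite, then
$$\coTHH(\susp X)\pc\simeq\big(\susp\cL(X\pc)\big)\pc.$$
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:fracture}
Let $X$ be connected, with $H_1(X;\bZ)$ of finite order $m$. There exists a map $X\to Y$ to a simply connected space such that each $H_i(Y,X;\bZ)$ is annihilated by a power of $m$. For any such map there is a pullback square
$$\xymatrix{\coTHH(\susp X)\ar[r]\ar[d]&\prod_{p\mid m}\lim_s(\susp\cL (\bF_p)_sX)\pc\ar[d]\\
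\susp\cL Y\ar[r]&\prod_{p\mid m}(\susp\cL Y)\pc.}$$
If $\pi_1X$ is finite, the upper right corner is $\prod_{p\mid m}(\susp\cL(X\pc))\pc$.
\end{cor}

\begin{ex}
For $X=\mathbb RP^2$ we may take $Y=*$. Together with Theorem \ref{thm:padic}(1), this gives
$$\coTHH(\susp\mathbb RP^2)\simeq\bS\vee(\Sigma^\infty\cL\mathbb RP^2)^\wedge_2.$$
The same choice works for the classifying space of a finite $p$-group $G$. Since $\Sigma^\infty BG$ is $p$-complete, we obtain
$$\coTHH(\susp BG)\simeq\susp BG\vee\bigvee_{[g]\ne[1]}\big(\susp BC_G(g)\big)\pc,$$
where the wedge is over the nontrivial conjugacy classes and $C_G(g)$ is the centralizer.
\end{ex}

\subsection{Agreement}

The base point of $X$ makes $\bS$ a comodule over $\susp X$. Let $\Thick_{\susp X}(\bS)$ be the thick subcategory that it generates in the $\infty$-category of $\susp X$-comodules in spectra. We check in Lemma \ref{lem:end} that the endomorphism ring of $\bS$ is $\Lambda=\lim\Lambda_n$. Agreement for ring spectra \cite[5.12]{BM} and Theorem \ref{thm:completion} then give a natural map
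$$\alpha_X\colon\THH\big(\Thick_{\susp X}(\bS)\big)\simeq\THH(\Lambda)\longrightarrow\lim_n\THH(\Lambda_n)\simeq\coTHH(\susp X).$$

\begin{thm}\label{thm:agreement}
Let $X$ be a pointed connected space. The map $\alpha_X$ is an equivalence if and only if $H_1(X;\bZ)$ is a divisible torsion group. Otherwise the kernel of $\pi_2\alpha_X$ contains an element of infinite order.
\end{thm}

Thus agreement holds for every perfect fundamental group. It also holds for $K(\bQ/\bZ,1)$, whose coTHH is not a suspension spectrum.

\begin{rmk}
For simply connected $X$ we have $\Lambda\simeq A$, and Theorem \ref{thm:agreement} recovers \cite[Corollary 3.11]{HS}. For general $X$ one must distinguish our comodules from the model category used in \cite{HS}, which is Quillen equivalent to $A$-modules \cite[Proposition 3.9]{HS}. The thick subcategory formed there has THH equal to $\susp\cL X$. By Theorem \ref{thm:integral}, agreement in that model holds only for simply connected $X$.
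\end{rmk}

\section{Cobar, bimodules, and completion}\label{sec:cobar}

In this section we prove Theorem \ref{thm:completion}. We first express $T_n(X)$ as THH of $A$ with coefficients in $\Lambda_n$, and then change rings from $A$ to $\Lambda_n$. Throughout, $X$ is a pointed connected Kan complex.

\subsection{The cobar complex as a bimodule}

We use the standard identification of $A$-bimodules with functors from $X\times X$ to spectra, under which
$$(M\sm_AN)(x,z)=\colim_{y\in X}M(x,y)\sm N(y,z),\qquad\THH(A;M)=\colim_{x\in X}M(x,x).$$
A space $Z$ over $X\times X$ determines a bimodule $\langle Z\rangle$, by applying $\susp$ to its fibers. The formulas above give
\begin{equation}\label{eq:spans}
\langle Z\rangle\sm_A\langle Z'\rangle\simeq\langle Z\times_XZ'\rangle,\qquad\THH(A;\langle Z\rangle)\simeq\susp(Z\times_{X\times X}X).
\end{equation}
The diagonal $X\to X\times X$ induces the augmentation $A=\langle X\rangle\to\langle X\times X\rangle=\bS$. Let $J$ be its fiber.

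Restriction to the endpoints makes $\map(\Delta[1]_\bullet,X)=X\times X^\bullet\times X$ a cosimplicial space over $X\times X$. Let $W^\bullet$ be the associated cosimplicial bimodule. The map $\Delta[1]\to\Delta[0]$ gives a coaugmentation $A\to W^\bullet$. The cosimplicial spectrum underlying $W^\bullet$ is the cobar complex, so $\Lambda_n=\Tot_nW^\bullet$ is a bimodule under $A$. Let $K_n$ be the fiber of $A\to\Lambda_n$.

Part (1) of the next lemma is a form of the usual comparison of Adams and $\Tot$ towers; compare \cite[Proposition 2.14]{MNN}.

\begin{lem}\label{lem:tower}
The following hold naturally in $X$.
\begin{enumerate}
\item The map $K_n\to A$ is the smash product over $A$ of $n+1$ copies of $J\to A$. If $X$ is $k$-connected, then $K_n$ is $(n+1)k$-connective.
\item The spectrum underlying the fiber of $\Lambda_n\to\Lambda_{n-1}$ is $\Sigma^{-n}\Sigma^\infty X^{\sm n}$, and $\Lambda_0=\bS$.
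\item There is an equivalence of towers $\{T_n(X)\}\simeq\{\THH(A;\Lambda_n)\}$ under $\susp\cL X\simeq\THH(A)$.
\item The spectra $\Lambda_n$ and $T_n(X)$ are connective, with $\pi_0\Lambda_n=\bZ G/I^{n+1}$ and $\pi_0T_n(X)=Q_n$.
\end{enumerate}
\end{lem}

\begin{proof}
The functor $\Tot_n$ is a limit over the poset of nonempty subsets of $[n]$ \cite[Lemma 1.2.4.17]{HA}. In particular it commutes with exact functors. It follows also that $K_n$ is the total fiber of the cube
$$U\longmapsto\big\langle X^{\hom(U,[1])}\big\rangle,\qquad U\subseteq[n],$$
where $\hom$ denotes the set of monotone maps. Let $c_i\colon[n]\to[1]$ be the monotone map with exactly $i$ zeros, for $0\leq i\leq n+1$. The set $\hom(U,[1])$ is obtained from $\{c_0,\dots,c_{n+1}\}$ by identifying $c_i$ with $c_{i+1}$ for each $i\notin U$. Our cube of spaces is therefore the iterated fiber product over $X$ of $n+1$ copies of the arrow $X\to X\times X$. By \eqref{eq:spans}, the cube of bimodules is the smash product of $n+1$ copies of $A\to\bS$, which identifies its total fiber. Since $A$ is connective and $J\simeq\Sigma^\infty\Omega X$ is $k$-connective, (1) follows.

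The codegeneracies of $X^\bullet$ are the projections, so the $n$th normalized term of $\susp X^\bullet$ is $\Sigma^\infty X^{\sm n}$. This gives (2).

By \eqref{eq:spans}, the exact functor $\THH(A;-)$ carries $A\to W^\bullet$ to the canonical map $\susp\cL X\to\susp\map(S^1_\bullet,X)$. This gives (3).

Finally, $\Lambda_n$ is the cofiber of a map $K_n\to A$ of connective spectra. Since $\pi_0J=I$, its image on $\pi_0$ is $I^{n+1}$. For a connective bimodule $M$, the spectrum $\THH(A;M)$ is connective with $\pi_0$ equal to $\pi_0M/[\bZ G,\pi_0M]$. This proves (4).
\end{proof}

\begin{rmk}\label{rmk:sc}
If $X$ is simply connected, the maps $A\to\Lambda_n$ and $\susp\cL X\to T_n(X)$ have $(n+1)$-connective fibers. Passing to the limit recovers the known equivalences $A\simeq\Lambda$ and $\susp\cL X\simeq T(X)$.
\end{rmk}

For general $X$ we replace connectivity by nilpotence, as in \cite{Dw1}.

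\begin{defn}
A bimodule is \emph{trivial} if it is a constant functor on $X\times X$. It is \emph{nilpotent} if it lies in the thick subcategory generated by the trivial bimodules.
\end{defn}

Each $W^q$ is trivial, so each $\Lambda_n$ is nilpotent. The smash product over $A$ of two trivial bimodules is trivial, so nilpotent bimodules are closed under $\sm_A$.

\begin{lem}\label{lem:nilpotent}
If $M$ is nilpotent, then the tower $\{\THH(A;K_n\sm_AM)\}_n$ is pro-trivial.
\end{lem}

\begin{proof}
The bimodules for which the conclusion holds form a thick subcategory, so we may assume that $M$ is constant with value $E$. Then $\THH(A;N\sm_AM)\simeq E\sm\colim_{X\times X}N$ for every $N$. This functor carries $A\to W^\bullet$ to
$$E\sm\susp X\longrightarrow E\sm\susp\map(\Delta[1]_\bullet,X).$$
The displayed map is a cosimplicial homotopy equivalence, because $\Delta[1]\to\Delta[0]$ is a simplicial homotopy equivalence. Now apply Lemma \ref{lem:acyclic} to its fiber.
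\end{proof}

\subsection{Ring structures}

The tower $\{\Lambda_n\}$ is the Goodwillie tower of $\susp\Omega X$, as is well known \cite{Arone}. We use this to make it multiplicative. Recall from \cite{Goo} that the $n$-excisive approximation $P_nF$ is built from values of $F$ on joins by finite limits and a sequential colimit. We regard all functors here as defined on pointed connected spaces. If the fiber of $F(X)\to F'(X)$ is $((n+1)k-c)$-connective for all $k$-connected $X$, with $c$ fixed and $k$ large, then $P_nF\to P_nF'$ is an equivalence \cite[Proposition 1.6]{Goo}.

\begin{lem}\label{lem:rings}
The tower of bimodules $\{\Lambda_n\}$ under $A$ underlies a natural tower of ring spectra under $A$.
\end{lem}

\begin{proof}
Finite limits and sequential colimits of ring spectra are computed on underlying spectra. The same holds for pairs consisting of a ring spectrum and a bimodule over it. Hence $\{P_nA\}$ is a tower of ring spectra under $A$. Applying $P_n$ to the map of pairs $(A,A)\to(A,\Lambda_n)$ gives a square of towers of $A$-bimodules
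$$\xymatrix{A\ar[r]\ar[d]&\Lambda_n\ar[d]\\ P_nA\ar[r]&P_n\Lambda_n,}$$
in which $A$ acts on $P_nA$ through the ring map $A\to P_nA$. By Lemma \ref{lem:tower}(2), $\Lambda_n$ is $n$-excisive, so the right map is an equivalence. By Lemma \ref{lem:tower}(1) and the criterion above, so is the bottom map.
\end{proof}

We give $\Lambda=\lim\Lambda_n$ the resulting ring structure. It is connective, since the maps $\pi_0\Lambda_{n+1}\to\pi_0\Lambda_n$ are surjective.

\begin{lem}\label{lem:end}
The ring spectrum $\Lambda$ is naturally equivalent to the endomorphism ring $\mathcal E$ of the $\susp X$-comodule $\bS$.
\end{lem}

\begin{proof}
Comodules over $X$ in spaces are spaces over $X$, and the endomorphism monoid of the base point among them is $\Omega X$. The symmetric monoidal functor $\susp$ therefore induces a natural ring map $A\to\mathcal E$. This functor also preserves the standard resolutions by cofree comodules. Computing endomorphisms with these resolutions identifies the underlying map of spectra with
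$$A=\susp\Tot X^\bullet\longrightarrow\Tot\susp X^\bullet=\Lambda.$$
By Remark \ref{rmk:sc} it is an equivalence for simply connected $X$, so $P_nA\simeq P_n\mathcal E$ as ring spectra for all $X$. We obtain a ring map $\mathcal E\to\lim P_n\mathcal E\simeq\lim P_nA$. On underlying spectra, the identification $P_nA\simeq P_n\Lambda_n\simeq\Lambda_n$ factors through $P_n\Lambda$. Our ring map is thus the canonical equivalence $\Lambda\to\lim\Lambda_n$.
\end{proof}

The change of rings below is similar to the arguments used to prove continuity of THH for discrete rings in \cite{DM}.

\begin{proof}[Proof of Theorem \ref{thm:completion}]
The assertions about $\Lambda_n$ follow from Lemmas \ref{lem:tower} and \ref{lem:rings}, and \eqref{eq:milnor} is the Milnor sequence of $\{T_n(X)\}$. It remains to prove that the natural maps $\THH(A;\Lambda_n)\to\THH(\Lambda_n)$ form a pro-equivalence.

For a ring map $A\to B$, write $B^{(q)}$ for the $q$-fold smash power of $B$ over $A$, with $B^{(0)}=A$. The bar construction $B\sm_AB^{(\bullet)}\sm_AB$ is a simplicial $B$-bimodule with realization $B$. Applying $\THH(B;-)$ gives a simplicial spectrum $S_\bullet(B)$, natural in $B$, with
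$$S_q(B)\simeq\THH(A;B^{(q)}\sm_AB),\qquad|S_\bullet(B)|\simeq\THH(B).$$
The map in question is $S_0(\Lambda_n)\to|S_\bullet(\Lambda_n)|$.

The degeneracy $s_0\colon S_q(\Lambda_n)\to S_{q+1}(\Lambda_n)$ inserts the unit $A\to\Lambda_n$. Its fiber is $F(n,n)$, where
$$F(n,m)=\THH\big(A;K_n\sm_A\Lambda_m^{(q+1)}\big).$$
Fix $m$ and $i$. As $\Lambda_m^{(q+1)}$ is nilpotent, Lemma \ref{lem:nilpotent} provides $n\geq m$ such that $\pi_iF(n,m)\to\pi_iF(m,m)$ is zero. The transition map $F(n,n)\to F(m,m)$ factors through $F(n,m)$, so $\{F(n,n)\}$ is pro-trivial.

The map from the constant simplicial spectrum $S_0(\Lambda_n)$ to $S_\bullet(\Lambda_n)$ is given by iterating $s_0$. It is therefore a pro-equivalence in each simplicial degree. All terms are connective, and Lemma \ref{lem:pro} completes the proof.
\end{proof}

\section{Free loop spaces and agreement}\label{sec:proofs}

We now prove the remaining results of Section \ref{sec:results}. Each converse rests on the presence of infinite sums in a completed group ring.

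\subsection{The integral comparison}

The following characters are used both here and in the proof of Theorem \ref{thm:agreement}.

\begin{lem}\label{lem:character}
Suppose that $H$ is not a divisible torsion group. Then there are a complete discrete valuation ring $(D,\mathfrak m)$ of characteristic zero and a ring map $\varphi\colon\bZ G\to D$ with $0\neq\varphi(I)\subseteq\mathfrak m$.
\end{lem}

\begin{proof}
If $H$ is not divisible, it surjects onto the group of $p$th roots of unity for some prime $p$, and we take $D=\bZ_p[\zeta_p]$. If $H$ is not torsion, there is a nonzero homomorphism $\lambda\colon G\to\bQ$, and we take $D=\bQ[[u]]$ and $\varphi(g)=\exp(\lambda(g)u)$.
\end{proof}

We also need the fact that free abelian groups are \emph{slender} \cite[\S94]{Fuchs}. Let $e_n$ be the unit vectors in $\bZ^{\mathbb N}=\prod_{n\geq0}\bZ$. Then any homomorphism from $\bZ^{\mathbb N}$ to a free abelian group kills all but finitely many $e_n$, and it is zero if it kills all of them.

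\begin{proof}[Proof of Theorem \ref{thm:integral}]
If $H=0$, then $X\to X^+$ is a homology isomorphism to a simply connected space. Thus (1) implies (2), by homology invariance and Remark \ref{rmk:sc}. Clearly (2) implies (3), and (3) implies (4).

Assume that $Q=\pi_0T(X)$ is free. We first show that the $\lim^1$ term in \eqref{eq:milnor} vanishes. It is a quotient of $\prod_n\pi_1T_n(X)$ in which all finitely supported sequences become zero. Given a sequence $(y_n)$, the rule $(a_n)\mapsto[(a_ny_n)]$ therefore defines a homomorphism $\bZ^{\mathbb N}\to Q$ that kills every $e_n$. This homomorphism is zero, so $[(y_n)]=0$. Hence $Q\cong\lim Q_n$.

Suppose that for every $n$ there is a nonzero $x_n\in\ker(Q\to Q_n)$. The series $\sum a_nx_n$ converge in $Q$ and define a homomorphism $\bZ^{\mathbb N}\to Q$ that kills no $e_n$, which is impossible. So the surjections $Q\to Q_n$ are isomorphisms for large $n$. For large $n$ we then have
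$$I^n\subseteq I^{n+1}+[\bZ G,\bZ G].$$
If $\varphi$ were as in Lemma \ref{lem:character}, the nonzero proper ideal $\mathfrak b=\varphi(I)D$ would satisfy $\mathfrak b^n=\mathfrak b^{n+1}$. No such ideal exists in a discrete valuation ring. Thus $H$ is divisible and torsion, and so $H\otimes H=0$.

Since $I/I^2\cong H$, the group $I^2/I^3$ is a quotient of $H\otimes H$, and hence $I^2=I^3=\cdots$. As $[\bZ G,\bZ G]\subseteq I^2$, we obtain $Q\cong\bZ G/I^2\cong\bZ\oplus H$. But $Q$ is free and $H$ is torsion, so $H=0$. This proves that (4) implies (1).

Finally, suppose that $T(X)\simeq\susp\cL X$. Then (3) holds, so $\pi_0T(X)\cong\bZ$. Since $\pi_0\susp\cL X$ is free on the conjugacy classes of $G$, the group $G$ is trivial. The converse is Remark \ref{rmk:sc}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:disconnected}]
Let $X_i$ be the components of $X$. If they are all simply connected, then $\susp\cL X\to\bigvee_iT_n(X_i)$ has $(n+1)$-connective fiber by Remark \ref{rmk:sc}. Proposition \ref{prop:components} shows that $\gamma_X$ is an equivalence. If $H_1(X;\bZ)=0$, we apply this to the componentwise plus construction and use homology invariance.

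For the converses, observe that each $X_i$ is a retract of $X$. Thus $\gamma_{X_i}$ is a retract of $\gamma_X$, and $\pi_0T(X_i)$ is a summand of $\pi_0T(X)$. Theorem \ref{thm:integral} now applies.
\end{proof}

\subsection{The $p$-adic comparison}

We prepare the proof of Theorem \ref{thm:padic} with three lemmas, in which $X$ is pointed and connected.

\begin{lem}\label{lem:pgroup}
If $G$ is a finite $p$-group, then $\gamma_X$ is a $p$-adic equivalence.
\end{lem}

\begin{proof}
The homotopy groups of the bimodule $A/p$ are modules over $(\bZ/p^2)[G\times G]$, whose augmentation ideal is nilpotent. Each therefore has a finite filtration with trivial action on the quotients. It follows that each Postnikov truncation $M_i=\tau_{\leq i}(A/p)$ is a nilpotent bimodule. Since $K_n$ is connective,
$$\pi_i\big(\THH(A;K_n)/p\big)\cong\pi_i\THH(A;K_n\sm_AM_i).$$
By Lemma \ref{lem:nilpotent}, the tower $\{\THH(A;K_n)/p\}$ is pro-trivial. Its limit is the fiber of $\gamma_X/p$.
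\end{proof}

\begin{lem}\label{lem:good}
Let $N$ be a $p$-perfect normal subgroup of $G$ such that $G/N$ is a finite $p$-group. Then $X\to X\pc$ is a mod $p$ homology isomorphism, and it induces $G\to G/N$ on fundamental groups.
\end{lem}

\begin{proof}
This is a standard consequence of \cite{BK}. Let $X'$ be the covering space corresponding to $N$. As $H_1(X';\bF_p)=0$, the map $X'\to(X')\pc$ is a mod $p$ homology isomorphism to a simply connected space \cite[VII.3.2]{BK}. The group $G/N$ acts nilpotently on $H_*(X';\bF_p)$, so completion preserves the fiber sequence $X'\to X\to B(G/N)$ \cite[II.5.1]{BK}. The base is already $p$-complete. The claims follow from the Serre spectral sequence and the long exact homotopy sequence.
\end{proof}

Put $V=H_1(X;\bF_p)$, and let $\bF_p[[V]]$ be the completion of the group algebra $\bF_p[V]$ at the powers of its augmentation ideal $I_V$. By Lemma \ref{lem:tower}(4), $\pi_0(T_n(X)/p)=Q_n/p$. We therefore have a natural composite
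\begin{equation}\label{eq:rho}
\rho_X\colon\pi_0(T(X)/p)\longrightarrow\lim_n(Q_n/p)\longrightarrow\bF_p[[V]],
\end{equation}
and $\rho_X\circ\pi_0(\gamma_X/p)$ factors through $\bF_p[V]$.

\begin{lem}\label{lem:infinite}
Both maps in \eqref{eq:rho} are surjective. If $V$ is infinite, then $\bF_p[V]\to\bF_p[[V]]$ is not surjective.
\end{lem}

\begin{proof}
The first map is surjective by the Milnor sequence. An element of $\bF_p[[V]]$ is a series $\sum y_n$ with $y_n\in I_V^n$, and we obtain a preimage under the second map by lifting each $y_n$ to $I^n$.

If $V$ is infinite, choose a basis containing distinct elements $v_1,v_2,\dots$. Put $z_n=(v_1-1)\cdots(v_n-1)$ and $z=\sum_{n\geq1}z_n$. Let $r_n$ be the endomorphism of $V$ that kills $v_n$ and fixes the other basis elements. Each element of $\bF_p[V]$ is fixed by $r_n$ for large $n$. On the other hand, $z-r_nz\equiv z_n$ modulo $I_V^{n+1}$. We have $z_n\notin I_V^{n+1}$, as one sees by projecting to the group algebra $\bF_p[t_1,\dots,t_n]/(t_1^p,\dots,t_n^p)$ of the span of $v_1,\dots,v_n$. Hence $z$ is not in the image of $\bF_p[V]$.
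\end{proof}

For a group $\Pi$, write $\Gamma_1\Pi=\Pi$ and $\Gamma_{k+1}\Pi=(\Gamma_k\Pi)^p[\Pi,\Gamma_k\Pi]$. We will use the implication
\begin{equation}\label{eq:finite}
\Gamma_k\Pi=1\text{ and }H_1(\Pi;\bF_p)\text{ finite}\quad\Longrightarrow\quad\Pi\text{ is a finite $p$-group}.
\end{equation}
Indeed, such a group is nilpotent of $p$-power exponent, so its abelianization is finite. The quotients of its lower central series are quotients of tensor powers of the abelianization, and are finite as well.

\begin{proof}[Proof of Theorem \ref{thm:padic}]
Part (3) follows from Lemmas \ref{lem:pgroup} and \ref{lem:good} and homology invariance. If $G$ is finite, take $N$ to be its smallest normal subgroup of $p$-power index.

\emph{Proof of (1).} One direction is Lemma \ref{lem:pgroup}. Suppose that $\gamma_X$ is a $p$-adic equivalence, and write $c(\Pi)$ for the set of conjugacy classes of a group $\Pi$. By Lemma \ref{lem:infinite}, $V$ is finite and the map
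\begin{equation}\label{eq:onto}
\bF_p[c(G)]=\pi_0\big((\susp\cL X)/p\big)\longrightarrow\lim_n(Q_n/p)
\end{equation}
is surjective. By \eqref{eq:finite}, each $G_k=G/\Gamma_kG$ is a finite $p$-group. The augmentation ideal of $\bF_p[G_k]$ is thus nilpotent, so there are natural maps $\lim_n(Q_n/p)\to\bF_p[c(G_k)]$.

We claim that $\Gamma_kG=\Gamma_{k+1}G$ for some $k$. If not, choose $g_k\in\Gamma_kG\smallsetminus\Gamma_{k+1}G$ for every $k$. Induction on $k$ shows that $\Gamma_kG\subseteq1+\mathfrak a^k$, where $\mathfrak a$ is the augmentation ideal of $\bF_p[G]$. Hence $\mu=\sum_k(g_k-1)$ converges in $\lim_n(Q_n/p)$. The elements $g_1,\dots,g_k$ represent distinct nontrivial conjugacy classes of $G_{k+1}$, because the subgroups $\Gamma_jG$ are normal. So the image of $\mu$ in $\bF_p[c(G_{k+1})]$ has at least $k$ nonzero coefficients. The images of a fixed element of $\bF_p[c(G)]$ have a bounded number of nonzero coefficients. This contradicts the surjectivity of \eqref{eq:onto} and proves the claim.

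Let $N=\Gamma_kG=\Gamma_{k+1}G$. The $\bF_p[G_k]$-module $H_1(N;\bF_p)$ has zero coinvariants. Since the augmentation ideal is nilpotent, this module is zero, and Lemma \ref{lem:good} applies. In the square
$$\xymatrix{\susp\cL X\ar[r]\ar[d]&T(X)\ar[d]\\ \susp\cL(X\pc)\ar[r]&T(X\pc)}$$
the top, right, and bottom maps are $p$-adic equivalences. Hence so is the left map, and $c(G)\to c(G/N)$ is a bijection. It follows that $N=1$, so $G=G_k$ is a finite $p$-group.

\emph{Proof of (2).} Write $Y_s=R_sX$ and $\Pi_s=\pi_1Y_s$. We use the following facts from \cite[Chapter III, \S\S5--6]{BK}. Each $Y_s$ is connected and $\bF_p$-nilpotent, so that $\Gamma_k\Pi_s=1$ for some $k$ depending on $s$. For each $i$, the map from the constant tower $H_i(X;\bF_p)$ to $\{H_i(Y_s;\bF_p)\}$ is a pro-isomorphism. Also $\Pi_0=V$, by the definition of $R_0X$.

By the K\"unneth theorem, $X^{q+1}\to\{Y_s^{q+1}\}$ induces pro-isomorphisms on mod $p$ homology for each $q$. Lemma \ref{lem:pro} gives $(\susp X^{q+1})/p\simeq\lim_s(\susp Y_s^{q+1})/p$. Totalizing, we find that $T(X)\pc\simeq\lim_sT(Y_s)\pc$. We define $\theta_X$ to be $\lim_s(\gamma_{Y_s})\pc$ followed by the inverse of this equivalence.

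By naturality, $\rho_X\circ\pi_0(\theta_X/p)$ factors through $\rho_{Y_0}\circ\pi_0(\gamma_{Y_0}/p)$, and hence through $\bF_p[V]$. If $\theta_X$ is an equivalence, Lemma \ref{lem:infinite} shows that $V$ is finite.

Conversely, suppose that $V$ is finite. The image $N_s$ of $G$ in $\Pi_s$ is a finite $p$-group by \eqref{eq:finite}. We claim that for all $s$ and all $k\geq2$ there is $t\geq s$ with
\begin{equation}\label{eq:image}
\im(\Pi_t\to\Pi_s)\subseteq N_s\cdot\Gamma_k\Pi_s.
\end{equation}
For $k=2$ this follows from the pro-isomorphism on $H_1$. Given \eqref{eq:image}, use the case $k=2$ to choose $u\geq t$ with $\im(\Pi_u\to\Pi_t)\subseteq N_t\cdot\Gamma_2\Pi_t$. Then
$$\im(\Pi_u\to\Pi_s)\subseteq N_s\cdot\Gamma_2(N_s\cdot\Gamma_k\Pi_s)\subseteq N_s\cdot\Gamma_{k+1}\Pi_s,$$
because $\Gamma_k\Pi_s$ is central and of exponent dividing $p$ modulo $\Gamma_{k+1}\Pi_s$. This proves the claim. Taking $k$ large, we find $t$ with $\im(\Pi_t\to\Pi_s)=N_s$.

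Let $Z_s\to Y_s$ be the pointed covering corresponding to $N_s$; these form a tower. For $t$ as above, $Y_t\to Y_s$ lifts to a pointed map $Y_t\to Z_s$. By uniqueness of lifts, the composite $Z_t\to Y_t\to Z_s$ is the transition map. Every functor from spaces to spectra therefore takes $\{Z_s\}\to\{Y_s\}$ to a pro-equivalence. In particular, $\theta_X$ is identified with $\lim_s(\gamma_{Z_s})\pc$, which is an equivalence by Lemma \ref{lem:pgroup}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fracture}]
Attach $2$-cells to $X$ to obtain a simply connected space $Y'$. The kernel of the surjection $H_2(Y',X)\to H$ is free, and it is the image of $H_2(Y')=\pi_2Y'$. Attach $3$-cells along lifts of a basis of this kernel. The resulting space $Y$ is simply connected, and $H_*(Y,X)$ is $H$ concentrated in degree $2$.

Now let $X\to Y$ be any map as in the statement. Call a spectrum $E$ \emph{$m$-complete} if $E\to\prod_{p\mid m}E\pc$ is an equivalence. This property is preserved by limits, and it holds if each $\pi_iE$ is annihilated by a power of $m$. The cofiber of $\susp X^{q+1}\to\susp Y^{q+1}$ is a finite extension of smash products of $\Sigma^\infty(Y/X)$ with connective spectra. It is $m$-complete, by the Atiyah--Hirzebruch spectral sequence. Totalizing, we see that the cofiber of $T(X)\to T(Y)$ is $m$-complete. Hence $T(X)$ is the pullback of
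$$T(Y)\longrightarrow\prod_{p\mid m}T(Y)\pc\longleftarrow\prod_{p\mid m}T(X)\pc.$$
Remark \ref{rmk:sc} and Theorem \ref{thm:padic} identify the three terms.
\end{proof}

\subsection{The range of agreement}

We construct the obstruction to agreement on the circle and transport it along a loop in $X$. Detecting a defect of completion by an exterior square of a power series ring is an idea familiar from work on the homology of completed groups, such as \cite{Bou}.

\begin{lem}\label{lem:circle}
We have $\pi_0\Lambda(S^1)\cong\pi_0T(S^1)\cong\bZ[[t]]$, where $1+t$ is a generator of $\pi_1S^1$. The rationalization of $\Lambda(S^1)$ is the discrete ring $\bZ[[t]]\otimes\bQ$. The group $\pi_2T(S^1)$ is annihilated by $4$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:tower}(2), $\Lambda_n(S^1)$ is an iterated extension of $n+1$ copies of $\bS$. As $\pi_{-1}\bS=0$, it is their wedge. For $i>0$, the group $\pi_i\Lambda_n(S^1)$ is thus finite and annihilated by the order of $\pi_i\bS$. Moreover $\pi_0\Lambda_n(S^1)=\bZ[t]/(t^{n+1})$. The Milnor sequence gives the claims about $\Lambda(S^1)$.

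By Lemma \ref{lem:tower}(3), $T_n(S^1)$ is a colimit over $S^1$, namely the cofiber of $1-\kappa$ on $\Lambda_n(S^1)$, where $\kappa$ is conjugation by the generator. The map $1-\kappa$ is zero on $\pi_0$. So $\{\pi_1T_n(S^1)\}$ is an extension of the surjective tower $\{\bZ[t]/(t^{n+1})\}$ by a tower of finite groups. Its $\lim^1$ vanishes, and \eqref{eq:milnor} gives $\pi_0T(S^1)$. Since $\pi_1\bS$ and $\pi_2\bS$ have order $2$, the groups $\pi_2T_n(S^1)$ are annihilated by $4$. The groups $\pi_3T_n(S^1)$ are finite, so $\pi_2T(S^1)=\lim\pi_2T_n(S^1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:agreement}]
Suppose that $H$ is divisible and torsion. Then $H_2(X\sm X;\bZ)=H\otimes H=0$, so $\Sigma^{-2}\Sigma^\infty X^{\sm2}$ is $1$-connective. As $\Sigma^{-1}\Sigma^\infty X$ is connective, Lemma \ref{lem:tower}(2) shows that the fiber of $\Lambda_n\to\Lambda_{n-1}$ is $\lfloor n/2\rfloor$-connective. The connectivity of $\Lambda\to\Lambda_n$ therefore tends to infinity. The cyclic bar construction preserves the connectivity of maps of connective ring spectra, so $\THH(\Lambda)\to\lim\THH(\Lambda_n)$ is an equivalence.

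Suppose now that $H$ is not a divisible torsion group. Choose $\varphi\colon\bZ G\to D$ as in Lemma \ref{lem:character}, and let $F$ be the fraction field of $D$. Since $D$ is complete, there are ring maps
$$\Lambda(X)\to\pi_0\Lambda(X)\to\lim_n\bZ G/I^{n+1}\to D\to F.$$
Choose a pointed loop $g\colon S^1\to X$ with $\tau=\varphi(g)-1\neq0$. By Lemma \ref{lem:circle}, the composite $\Lambda(S^1)\to\Lambda(X)\to F$ factors through a map
$$\psi\colon B=\bZ[[t]]\otimes\bQ\longrightarrow F,\qquad\psi\Big(\sum a_it^i\Big)=\sum a_i\tau^i.$$
Distinct series with coefficients in $\{0,1\}$ have distinct images, since the image of their difference is a power of $\tau$ times a unit of $D$. Hence $\psi(B)$ is uncountable, and so has infinite transcendence degree over $\bQ$. Choose $f_1,f_2\in B$ with algebraically independent images. Then
$$d\psi(f_1)\wedge d\psi(f_2)\neq0\quad\text{in }\Omega^2_{F/\bQ}.$$

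For a commutative $\bQ$-algebra $C$, antisymmetrization gives a natural injection $\Omega^2_{C/\bQ}\to\HH_2(C/\bQ)=\pi_2\THH(C)$ \cite[\S1.3]{Loday}. Since THH commutes with rationalization, $\pi_2\THH(\Lambda(S^1))\otimes\bQ=\HH_2(B/\bQ)$. There is thus a class $\omega\in\pi_2\THH(\Lambda(S^1))$ whose rationalization is a positive integer multiple of $df_1\wedge df_2$. The class
$$g_*(4\omega)\in\pi_2\THH(\Lambda(X))$$
has nonzero image in the rational vector space $\pi_2\THH(F)$, so it has infinite order. On the other hand, Lemma \ref{lem:circle} and naturality give
$$\alpha_X\big(g_*(4\omega)\big)=g_*\big(4\,\alpha_{S^1}(\omega)\big)=0.$$
This completes the proof.
\end{proof}

\appendix
\section{Towers of partial totalizations}\label{app}

Here we record the standard facts about towers used above, and then treat disconnected spaces.

A tower $\{M_n\}$ of abelian groups is \emph{pro-zero} if for each $m$ some transition map $M_n\to M_m$ is zero. Such towers are closed under subquotients and extensions. A tower of spectra is \emph{pro-trivial} if each of its towers of homotopy groups is pro-zero. A map of towers is a \emph{pro-equivalence} if its fiber is pro-trivial, or equivalently if it induces pro-isomorphisms on all homotopy groups.

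\begin{lem}\label{lem:pro}
Towers of spectra have the following properties.
\begin{enumerate}
\item A pro-equivalence induces an equivalence on limits.
\item If a map of towers of simplicial connective spectra is a pro-equivalence in each simplicial degree, then its realization is a pro-equivalence.
\item If the spectra $E_n$ are connective and each $\{H_i(E_n;\bF_p)\}$ is pro-zero, then $\{E_n/p\}$ is pro-trivial.
\end{enumerate}
\end{lem}

\begin{proof}
Both $\lim$ and $\lim^1$ vanish on pro-zero towers, which gives (1). For (2), apply the skeletal spectral sequence to the cofiber. For (3), use the Atiyah--Hirzebruch spectral sequence, noting that each $\pi_j(\bS/p)$ is a finite $p$-group. In both cases we have a tower of first quadrant spectral sequences whose entries are pro-zero. Each degree of the abutment is a finite extension of subquotients of these entries.
\end{proof}

\begin{lem}\label{lem:acyclic}
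Let $E^\bullet$ be a cosimplicial spectrum such that each cochain complex $\pi_tE^\bullet$ is acyclic. Then $\Tot_{n+1}E^\bullet\to\Tot_nE^\bullet$ is zero on homotopy groups for every $n$.
\end{lem}

\begin{proof}
Let $N^n$ be the $n$th normalized term, with $N^{-1}=0$. There are fiber sequences
$$\Tot_{n+1}E^\bullet\to\Tot_nE^\bullet\xrightarrow{\partial}\Sigma^{-n}N^{n+1}.$$
The restriction of $\partial$ to $\Sigma^{-n}N^n$ induces, up to sign, the differential $d$ of the acyclic complex $\pi_*N^\bullet$. Suppose that $\Sigma^{-n}N^n\to\Tot_nE^\bullet$ identifies $\pi_{t-n}\Tot_nE^\bullet$ with $\pi_tN^n/d\pi_tN^{n-1}$ for all $t$, as it does for $n=0$. By acyclicity, $\partial$ is injective on homotopy groups. The transition map is therefore zero on homotopy groups, and the same description holds for $n+1$.
\end{proof}

Together with Theorem \ref{thm:completion}, the last result describes coTHH of the suspension spectrum of any space.

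\begin{prop}\label{prop:components}
If $X$ has components $X_i$, then $\{\bigvee_iT_n(X_i)\}\to\{T_n(X)\}$ is a pro-equivalence. In particular,
$$\coTHH(\susp X)\simeq\lim_n\bigvee_iT_n(X_i).$$
\end{prop}

\begin{proof}
Let $E^\bullet$ be the cofiber of $\bigvee_i\susp X_i^{\bullet+1}\to\susp X^{\bullet+1}$. Since $\Tot_n$ commutes with wedges, it suffices by Lemma \ref{lem:acyclic} to show that $\pi_tE^\bullet$ is acyclic. We have
$$\pi_tE^q=\bigoplus\pi_t\susp(X_{i_0}\times\dots\times X_{i_q}),$$
where the sum is over the nonconstant words $i_0\cdots i_q$. The cofaces $d^0,\dots,d^q$ each repeat one coordinate, and $d^{q+1}$ appends a copy of the zeroth coordinate.

Write a nonconstant word uniquely as $u\,i^av$, where $u$ is its first maximal constant block and $i^a$ is its second. Thus $a\geq1$ and $i\neq i_0$, while $v$ may be empty. A coface that repeats a coordinate of the second block increases $a$ and fixes $u$ and $v$. Every other coface increases the length of $uv$. This length therefore defines a decreasing filtration by subcomplexes, which is finite in each degree.

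The associated graded complex is a direct sum, over the triples $(u,i,v)$, of shifts of complexes of the form
$$\pi_t\susp(Z\times X_i)\xrightarrow{\delta}\pi_t\susp(Z\times X_i^2)\xrightarrow{\delta}\pi_t\susp(Z\times X_i^3)\xrightarrow{\delta}\cdots.$$
Here $Z$ is the product of the components named by $uv$. Up to an overall sign, $\delta=\sum_{l=1}^a(-1)^{l-1}\delta_l$ on the $a$th term, where $\delta_l$ repeats the $l$th coordinate of $X_i^a$. Let $h$ delete the first coordinate of $X_i^a$ for $a\geq2$, and let $h=0$ for $a=1$. Then $h\delta_1=\mathrm{id}$ and $h\delta_l=\delta_{l-1}h$ for $l\geq2$, so $h\delta+\delta h=\mathrm{id}$. The associated graded complex is thus acyclic, and hence so is $\pi_tE^\bullet$.
\end{proof}

\end{document}
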